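\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[The fractional Brezis--Nirenberg problem without bubbles]
{Infinitely many solutions for the fractional Brezis--Nirenberg problem without bubble decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the spectral fractional Brezis--Nirenberg problem on a bounded domain has infinitely many solutions when $N>6s$. The underlying compactness theorem is deduced from one scalar inequality for the potential of a solution, with no analysis of bubbles.
\end{abstract}

\maketitle

\section{Introduction}
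The purpose of this paper is to simplify the proof of a multiplicity theorem for a nonlocal equation of critical growth. Let $\Omega\subset\R^N$ be a bounded domain with smooth, or merely Lipschitz, boundary. For $s\in(0,1)$ and $N>2s$ put
\[
p=\frac{2N}{N-2s},\qquad q=p-1=\frac{N+2s}{N-2s}.
\]
The fractional Brezis--Nirenberg problem is
\begin{equation}\label{eq-main}
\left\{\begin{array}{ll}(-\Delta)^su=|u|^{p-2}u+\mu u&\quad\text{in }\Omega,\\ u=0&\quad\text{on }\partial\Omega,\end{array}\right.
\end{equation}
where $(-\Delta)^s$ is the spectral power of the Dirichlet Laplacian.

For $s=1$, the study of positive solutions goes back to Brezis and Nirenberg \cite{BN}. Devillanova and Solimini \cite{DS} obtained infinitely many solutions for every $\mu>0$ when $N\ge7$, and Cao, Peng and Yan \cite{CPY} carried their method over to quasilinear equations. For $s<1$, positive solutions were found by Tan \cite{T} and by Barrios, Colorado, de Pablo and S\'anchez \cite{BCPS}. On smooth domains, the following theorem is due to Choi and Seok \cite{ChS} and to Yan, Yang and Yu \cite{YYY}.

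\begin{thm}\label{thm-main}
If $0<s<1$, $N>6s$ and $\mu>0$, then \eqref{eq-main} has infinitely many nontrivial solutions.
\end{thm}

As in those papers, the main work is a compactness theorem. We prove it for the problems
\begin{equation}\label{eq-f}
(-\Delta)^su=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $f:\R\to\R$ is locally Lipschitz and, with $F(\xi)=\int_0^\xi f$,
\begin{equation}\label{eq-class}
|f(\xi)|\le\Lambda(|\xi|+|\xi|^q),\qquad pF(\xi)-\xi f(\xi)\ge\Lambda^{-1}\xi^2\qquad(\xi\in\R).
\end{equation}

\begin{thm}\label{thm-bound}
Let $N>6s$ and $\Lambda,E>0$. Consider all weak solutions $u$ of \eqref{eq-f} with $\|u\|_{H^s_0(\Omega)}\le E$, for all locally Lipschitz $f$ satisfying \eqref{eq-class}. These solutions form a bounded subset of $L^\infty(\Omega)$ and a relatively compact subset of $H^s_0(\Omega)$.
\end{thm}

For fixed $\mu>0$, the functions $f(\xi)=|\xi|^{p-2-\ep}\xi+\mu\xi$ with $0\le\ep<p-2$ satisfy \eqref{eq-class} with a common $\Lambda$. Hence Theorem \ref{thm-bound} contains the compactness theorems of \cite{ChS,YYY}.

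The proofs in \cite{ChS,YYY} follow the scheme of \cite{DS}. One splits a sequence of solutions into bubbles as in Struwe \cite{S}, proves that the bubbles decay, and bootstraps a two-exponent norm adapted to the slowest one. Potential estimates and Moser iteration then control the solutions on an annulus, and a local Pohozaev identity contradicts a lower bound for the mass of that bubble. This scheme is also the one used in the recent work of Bhakta, Biswas and Das \cite{BBD} on mixed operators. For polyharmonic equations, Carletti and Premoselli \cite{CP} rely on a pointwise description of the bubbles.

We apply the Pohozaev argument first, at every point and every small scale. It bounds the local $L^2$ mass of a solution by the size of its potential. Since $N>6s$ means exactly that $q<2$, this mass in turn controls the growth of the potential, and the two estimates close. Thus we need no bubble decomposition, no information on entire solutions, no auxiliary norm and no Moser iteration. To deduce Theorem \ref{thm-main} we truncate the nonlinearity, which also removes the passage to the limit in the minimax levels.

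Several ingredients are borrowed. The choice of an annulus free of concentration, and of a Pohozaev center outside $\Omega$, comes from \cite{DS}. Our potential plays the role of the spherical means in \cite{DS,YYY}. Pohozaev inequalities for nonlocal equations were derived from one-sided dilations by Ros-Oton and Serra \cite{RS}. Truncation has been used to produce infinitely many solutions of noncompact problems in \cite{LZ,ZLL}. An induction over scales, based on a Pohozaev identity on a good annulus and started from a regular limit, also appears in \cite{Mo} in connection with finite Morse index bounds.

Section 2 recalls the extension problem and gives two standard lemmas. Section 3 fixes the setting and outlines the argument. The integral estimates are proved in Section 4, and the two theorems in Section 5. Appendix A contains the proof of the local Pohozaev inequality.

\medskip
\noindent\textbf{Notations.}

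\noindent - Points of $\R^{N+1}$ are written $z=(x,t)$, and $B_r(x)$ is an open ball of $\R^N$.

\noindent - For $D\subset\R^N\times[0,\infty)$ we put $\partial_bD=\{x:(x,0)\in D\}$.

\noindent - Functions on $\Omega$ or $\Omega\times[0,\infty)$ are extended by zero. In an integral with respect to $dx$ alone, cut-off functions are evaluated at $t=0$.

\noindent - $\|\cdot\|_\gamma$ is the norm of $L^\gamma(\Omega)$.

\section{Framework and preliminaries}
\subsection{The fractional Laplacian and its extension}
Let $(\lambda_i,\phi_i)_{i\ge1}$ be the Dirichlet eigenpairs of $-\Delta$ on $\Omega$, with $\lambda_i$ nondecreasing and $\phi_i$ orthonormal in $L^2(\Omega)$. The Hilbert space $H^s_0(\Omega)$ consists of the functions $u=\sum a_i\phi_i$ with $\|u\|_{H^s_0}^2=\sum\lambda_i^sa_i^2<\infty$. A weak solution of \eqref{eq-f} is a function $u\in H_0^s(\Omega)$ such that $\langle u,v\rangle_{H^s_0}=\int f(u)v\,dx$ for all $v\in H^s_0(\Omega)$.

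We recall the extension of Caffarelli and Silvestre \cite{CS} in its form for bounded domains \cite{CT,ST,BrCPS}. On $\{t>0\}$ let
\[
d\omega=C_s^{-1}t^{1-2s}\,dx\,dt,\qquad C_s=2^{1-2s}\Gamma(1-s)/\Gamma(s).
\]
Let $\HH$ be the completion of $C_c^\infty(\Omega\times[0,\infty))$ for the norm $\|V\|^2=\int|\nabla V|^2d\omega$. Every $V\in\HH$ has a trace $v=V(\cdot,0)\in H^s_0(\Omega)$, and
\begin{equation}\label{eq-trace}
\|v\|_{H^s_0}\le\|V\|,\qquad\|v\|_p^2\le S\|v\|_{H^s_0}^2,
\end{equation}
with $S=S(N,s)$. The embedding $H^s_0(\Omega)\subset L^\gamma(\Omega)$ is compact for $1\le\gamma<p$. The extension of $u=\sum a_i\phi_i\in H^s_0(\Omega)$ is
\begin{equation}\label{eq-ext}
U(x,t)=\sum_ia_i\phi_i(x)\psi(\sqrt{\lambda_i}\,t),\qquad\psi(t)=\frac1{\Gamma(s)}\int_0^\infty e^{-\tau-\frac{t^2}{4\tau}}\tau^{s-1}d\tau.
\end{equation}
It belongs to $\HH$, has trace $u$, and satisfies $\int\nabla U\cdot\nabla V\,d\omega=\langle u,v\rangle_{H^s_0}$ for all $V\in\HH$. This identity is an integration by parts in $t$ for each mode, so smoothness of $\partial\Omega$ plays no role. In particular, if $u$ solves \eqref{eq-f}, then
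\begin{equation}\label{eq-weak}
\int\nabla U\cdot\nabla V\,d\omega=\int f(u)v\,dx\qquad\text{for all }V\in\HH.
\end{equation}

\subsection{Two lemmas on potentials}
Write $Ih(x)=\int_\Omega|x-y|^{2s-N}h(y)\,dy$. The Hardy--Littlewood--Sobolev inequality states that
\begin{equation}\label{eq-hls}
\|Ih\|_\gamma\le C_\gamma\|h\|_\beta\qquad\text{if }\ \frac N{N-2s}<\gamma<\infty,\quad\frac1\beta=\frac1\gamma+\frac{2s}N.
\end{equation}
For $v\in L^p(\Omega)$ and $t\ge0$ we define
\begin{equation}\label{eq-W}
W_v(x,t)=\int_\Omega\frac{1+|v(y)|^q}{(|x-y|^2+t^2)^{\frac{N-2s}2}}\,dy,\qquad m_v(t)=\sup_{x\in\R^N}W_v(x,t).
\end{equation}

\begin{lem}\label{lem-comp}
Let $u$ solve \eqref{eq-f}, with $f$ as in \eqref{eq-class}. Then $|U(x,t)|\le C(N,s,\Lambda)\,W_u(x,t)$ for every $t\ge0$ and almost every $x$.
\end{lem}
\begin{proof}
Let $P_\tau(x,y)$ be the Dirichlet heat kernel of $\Omega$. We use the formula of Stinga and Torrea \cite{ST},
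\[
U(x,t)=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_\Omega P_\tau(x,y)f(u(y))\,e^{-\frac{t^2}{4\tau}}\tau^{s-1}\,dy\,d\tau.
\]
We have $0\le P_\tau(x,y)\le(4\pi\tau)^{-N/2}e^{-|x-y|^2/4\tau}$ and $|f(u)|\le2\Lambda(1+|u|^q)$. Integrating in $\tau$, we see that the integral of the absolute value is at most $CW_u(x,t)$. This function of $x$ lies in $L^p(\Omega)$ by \eqref{eq-hls}. The same bound justifies the formula for our $u$: by Fubini's theorem, its right side has the Fourier coefficients given in \eqref{eq-ext}.
\end{proof}

The next lemma is the argument of Brezis and Kato \cite{BK} in integral form; compare the regularity lifting in \cite{CL}. It gives no uniform bound.

\begin{lem}\label{lem-bk}
If $v\in L^p(\Omega)$ and $|v|\le C_0W_v(\cdot,0)$ a.e.\ in $\Omega$, then $m_v(0)<\infty$. In particular, $v$ is bounded.
\end{lem}
\begin{proof}
Fix $\gamma>qN/(2s)$. Put $a=|v|^{q-1}\mathbf 1_{\{|v|>L\}}$ and $Tw=C_0I(aw)$. Since $\|a\|_{N/2s}\to0$ as $L\to\infty$, H\"older's inequality and \eqref{eq-hls} allow us to fix $L$ so that $T$ has norm at most $1/2$ on both $L^p(\Omega)$ and $L^\gamma(\Omega)$. The hypothesis gives $|v|\le T|v|+c$ for a constant $c$. As $T$ preserves order,
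\[
|v|\le T^n|v|+\sum_{j<n}T^jc.
\]
The first term tends to zero in $L^p$, and the series converges in $L^\gamma$. Hence $|v|^q\in L^{\gamma/q}(\Omega)$ with $\gamma/q>N/(2s)$. By H\"older's inequality, $W_v(\cdot,0)$ is bounded on $\R^N$.
\end{proof}

\section{Setting and outline for the proof of Theorem \ref{thm-bound}}
In this section and the next, $u$ is one of the solutions in Theorem \ref{thm-bound}, $U$ is its extension, and $m=m_u$. All constants depend only on $N,s,\Omega,\Lambda,E$.

By \eqref{eq-W}, $m(t)$ is finite for $t>0$, and
\begin{equation}\label{eq-mono}
m(t)\ \text{is nonincreasing},\qquad t^{N-2s}m(t)\ \text{is nondecreasing}.
\end{equation}
Hence $m$ is continuous on $(0,\infty)$. Also, $m(t)\to m(0)$ as $t\to0$ by monotone convergence. Lemma \ref{lem-comp} gives $\|u\|_\infty\le Cm(0)$, so our task is to bound $m$.

We shall prove, for every $x_1\in\R^N$ and all small $r$, that
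\[
\int_{B_r(x_1)}u^2\,dx\le Cr^{N-2s}m(r)^2.
\]
Inserting this in the derivative of $W_u$ bounds the rate of change of $m$ at $r$ by $Cr^{\alpha-1}(1+m(r))^q$, where
\begin{equation}\label{eq-alpha}
\alpha=s(2-q)=\frac{s(N-6s)}{N-2s}>0.
\end{equation}
As $r^{\alpha-1}$ is integrable at zero, it then suffices to control $m$ at one small fixed scale. Along a sequence of solutions, that control comes from Lemma \ref{lem-bk} applied to the weak limit.

\section{Integral estimates}
Fix $x_1\in\R^N$ and $r>0$, and put $z_1=(x_1,0)$. In $\R^N\times[0,\infty)$ consider the half-annuli
\[
\A^1=\{R<|z-z_1|<R+3r\},\qquad\A^2=\{R+r\le|z-z_1|\le R+2r\}.
\]
The sets $\A^1$ corresponding to $R=3r,6r,\dots,3kr$ are disjoint. By \eqref{eq-trace} we can therefore choose one of these values of $R$ with
\[
\int_{\partial_b\A^1}|u|^p\,dx\le\frac{(SE^2)^{p/2}}k.
\]
We fix $k$ large and then $r_0\in(0,1]$ small, independently of $u$ and $x_1$, so that for $r\le r_0$
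\begin{equation}\label{eq-small}
\Lambda S\Big[|\partial_b\A^1|^{2s/N}+\Big(\int_{\partial_b\A^1}|u|^p\,dx\Big)^{2s/N}\Big]\le\frac12.
\end{equation}
Put $\bar r=(3k+3)r$. We also require $(3k+3)r_0\le R_0$, where $R_0$ is the constant of Lemma \ref{lem-center}.

\begin{lem}\label{lem-annulus}
For $0<r\le r_0$,
\begin{equation}\label{eq-annulus}
\int_{\A^2}\big(|\nabla U|^2+r^{-2}U^2\big)\,d\omega+\int_{\partial_b\A^2}(u^2+|u|^p)\,dx\le Cr^{N-2s}m(r)^2.
\end{equation}
\end{lem}
\begin{proof}
Take a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le2/r$, equal to $1$ on $\A^2$ and to $0$ outside $\A^1$. Fix an integer $\ell\ge2$ so large that $\theta=1/\ell$ satisfies $\theta(N-2s)<1-s$. Put
\[
\zeta=\chi^\ell,\qquad V=\zeta U,\qquad\text{so that}\quad|\nabla\zeta|\le Cr^{-1}\zeta^{1-\theta}.
\]
H\"older's inequality, \eqref{eq-trace} and \eqref{eq-small} give
\begin{equation}\label{eq-absorb}
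\Lambda\int\zeta^2(u^2+|u|^p)\,dx=\Lambda\int_{\partial_b\A^1}(1+|u|^{p-2})(\zeta u)^2dx\le\frac12\|V\|^2.
\end{equation}
Now $|\nabla V|^2=\nabla U\cdot\nabla(\zeta^2U)+U^2|\nabla\zeta|^2$. Testing \eqref{eq-weak} with $\zeta^2U$ and using \eqref{eq-absorb}, we get
\begin{equation}\label{eq-cacc}
\|V\|^2\le2\int U^2|\nabla\zeta|^2d\omega\le Cr^{-2}\int|V|^{2-2\theta}|U|^{2\theta}d\omega.
\end{equation}

We bound the two factors pointwise. The function $V$ vanishes outside $B_{\bar r}(x_1)\times[0,\bar r]$. Let $e(x)=\int_0^\infty t^{1-2s}|\partial_tV(x,t)|^2dt$, so that $\int e\,dx\le C\|V\|^2$. The Cauchy--Schwarz inequality on vertical lines gives
\begin{equation}\label{eq-line}
V(x,t)^2\le e(x)\int_0^{\bar r}\tau^{2s-1}d\tau\le Cr^{2s}e(x).
\end{equation}
By Lemma \ref{lem-comp} and \eqref{eq-mono}, for $0<t\le\bar r$,
\[
|U(x,t)|\le Cm(t)\le C(\bar r/t)^{N-2s}m(\bar r)\le C(r/t)^{N-2s}m(r).
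\]
Insert both bounds in \eqref{eq-cacc}. The integral in $t$ converges by the choice of $\theta$, and H\"older's inequality in $x$ yields
\begin{align*}
\|V\|^2&\le Cr^{-2}m(r)^{2\theta}\int_0^{\bar r}t^{1-2s}\Big(\frac rt\Big)^{2\theta(N-2s)}dt\int_{B_{\bar r}(x_1)}\big(r^{2s}e(x)\big)^{1-\theta}dx\\
&\le Cr^{-2s}m(r)^{2\theta}\,r^{N\theta}\big(r^{2s}\|V\|^2\big)^{1-\theta}
=C\big(r^{N-2s}m(r)^2\big)^\theta\|V\|^{2-2\theta}.
\end{align*}
Thus $\|V\|^2\le Cr^{N-2s}m(r)^2$. Finally, $V=U$ on $\A^2$, so \eqref{eq-line} and \eqref{eq-absorb} show that the left side of \eqref{eq-annulus} is at most $C\|V\|^2$.
\end{proof}

The Pohozaev inequality carries this estimate from the annulus to the ball inside it, where no smallness is assumed.

\begin{prop}\label{prop-mass}
For every $x_1\in\R^N$ and $0<r\le r_0$,
\[
\int_{B_r(x_1)}u^2\,dx\le Cr^{N-2s}m(r)^2.
\]
\end{prop}
\begin{proof}
Take a smooth $\eta\ge0$ with $|\nabla\eta|\le2/r$, equal to $1$ for $|z-z_1|\le R+r$ and to $0$ for $|z-z_1|\ge R+2r$. Let $x_0$ be the point that Lemma \ref{lem-center} assigns to $B_{\bar r}(x_1)$, and let $z_0=(x_0,0)$. In the half-space, $\nabla\eta$ vanishes outside $\A^2$ and $|z-z_0||\nabla\eta|\le C$. Hence \eqref{eq-class} and Lemma \ref{lem-poho} give
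\begin{align*}
\Lambda^{-1}\int_{B_r(x_1)}u^2\,dx&\le\int\eta\,\big(pF(u)-uf(u)\big)\,dx\\
&\le C\int_{\A^2}\big(|\nabla U|^2+r^{-1}|U||\nabla U|\big)\,d\omega+C\int_{\partial_b\A^2}|F(u)|\,dx.
\end{align*}
Since $|F(u)|\le\Lambda(u^2+|u|^p)$, Lemma \ref{lem-annulus} bounds the right side as required.
\end{proof}

The assumption $N>6s$ enters in the next step.

\begin{prop}\label{prop-growth}
There is a constant $C_1$ such that, with $\alpha$ as in \eqref{eq-alpha},
\begin{equation}\label{eq-growth}
m(t)\le m(\rho)+C_1\rho^\alpha(1+m(t))^q\qquad\text{for }0<t\le\rho\le r_0.
\end{equation}
\end{prop}
\begin{proof}
Let $h=(1+|u|^q)\mathbf 1_\Omega$ and $0<r\le r_0$. Since $q<2$, H\"older's inequality and Proposition \ref{prop-mass} show that every ball $B$ of radius $r$ satisfies
\[
\int_Bh\,dy\le Cr^N\Big(1+\big(r^{-2s}m(r)^2\big)^{q/2}\Big)\le Cr^{N-sq}(1+m(r))^q.
\]
Given $x$, cover $\R^N$ by the balls $B_r(x+rj/\sqrt N)$, $j\in\mathbb Z^N$. On the ball with index $j$ we have $|x-y|^2+r^2\ge cr^2(1+|j|)^2$. Therefore
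\begin{align*}
-\partial_rW_u(x,r)&=(N-2s)\,r\int\frac{h(y)\,dy}{(|x-y|^2+r^2)^{\frac{N+2-2s}2}}\\
&\le Cr^{2s-sq-1}(1+m(r))^q\sum_{j\in\mathbb Z^N}(1+|j|)^{-(N+2-2s)}\le Cr^{\alpha-1}(1+m(r))^q.
\end{align*}
The series converges because $s<1$. Integrate over $r\in[t,\rho]$, use $m(r)\le m(t)$, and take the supremum over $x$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Suppose that $u_n$ are solutions as in the statement, possibly for different nonlinearities, with $\|u_n\|_\infty\to\infty$. Along a subsequence, $u_n\to v$ weakly in $H^s_0(\Omega)$ and strongly in $L^q(\Omega)$. Then $|u_n|^q\to|v|^q$ in $L^1(\Omega)$, and \eqref{eq-W} shows that
\[
W_{u_n}(\cdot,0)\to W_v(\cdot,0)\ \text{ in }L^1(\Omega),\qquad m_{u_n}(\rho)\to m_v(\rho)\ \text{ for each }\rho>0.
\]
The inequality of Lemma \ref{lem-comp} at $t=0$ thus passes to the limit, and Lemma \ref{lem-bk} gives $b:=m_v(0)<\infty$.

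Fix $\rho\in(0,r_0]$ with $C_1\rho^\alpha(b+3)^q<1$. For large $n$ we have $m_{u_n}(\rho)\le b+1$. By \eqref{eq-growth}, $m_{u_n}$ then cannot take the value $b+2$ on $(0,\rho]$. Being continuous, it stays below $b+2$ there. Hence
\[
\|u_n\|_\infty\le Cm_{u_n}(0)\le C(b+2),
\]
a contradiction. This proves the $L^\infty$ bound.

It follows that each solution $u=\sum a_i\phi_i$ in the statement satisfies $\sum\lambda_i^{2s}a_i^2=\|f(u)\|_2^2\le C$. Since $\lambda_i\to\infty$, these solutions form a relatively compact subset of $H^s_0(\Omega)$.
\end{proof}

For Theorem \ref{thm-main} we use the following classical form of the symmetric mountain pass theorem, due to Bartolo, Benci and Fortunato \cite[Theorem 2.4]{BBF}; see also \cite[Theorem 2.5]{CFS}.

\begin{prop}\label{prop-bbf}
Let $J$ be an even $C^1$ functional on a real Hilbert space, with $J(0)=0$, that satisfies the Palais--Smale condition. Let $Y,Z$ be closed subspaces with $\operatorname{codim}Y\le\dim Z<\infty$, and let $0<\delta<b$. Suppose that $J\ge\delta$ on some sphere of $Y$ centered at $0$, and that $J\le b$ on $Z$. Then $J$ has at least $\dim Z-\operatorname{codim}Y$ distinct pairs $\pm u$ of critical points with $\delta\le J(u)\le b$.
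\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\sigma\in(2,p)$. For $L\ge1$ put
\[
g_L(\xi)=\min\{|\xi|,L\}^{p-\sigma}|\xi|^{\sigma-2}\xi,\qquad G_L(\xi)=\int_0^\xi g_L.
\]
Thus $g_L(\xi)=|\xi|^{p-2}\xi$ for $|\xi|\le L$. On $(0,\infty)$, the ratio $g_L(\xi)/\xi^{\sigma-1}$ is nondecreasing and $g_L(\xi)/\xi^{p-1}$ is nonincreasing. From this and the definition,
\begin{equation}\label{eq-G}
\sigma G_L(\xi)\le\xi g_L(\xi)\le pG_L(\xi),\qquad\frac{|\xi|^\sigma-1}\sigma\le G_L(\xi)\le\frac{|\xi|^p}p.
\end{equation}
In particular, $f_L(\xi)=g_L(\xi)+\mu\xi$ satisfies \eqref{eq-class} with $\Lambda$ independent of $L$. The solutions of \eqref{eq-f} with $f=f_L$ are the critical points of the even $C^1$ functional
\[
J_L(u)=\frac12\|u\|_{H^s_0}^2-\frac\mu2\int u^2\,dx-\int G_L(u)\,dx.
\]
By \eqref{eq-G}, we have $J_L(u)-\frac12J_L'(u)u\ge(\frac\sigma2-1)\int G_L(u)\,dx$ and $\xi^2\le C(1+G_L(\xi))$. Hence
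\begin{equation}\label{eq-energy}
\|u\|_{H^s_0}^2=2J_L(u)+\int\big(\mu u^2+2G_L(u)\big)dx\le C\big(1+|J_L(u)|+|J_L'(u)u|\big),
\end{equation}
with $C$ independent of $L$. So Palais--Smale sequences are bounded. For fixed $L$, the function $f_L$ has subcritical growth, so $\nabla J_L$ is a compact perturbation of the identity. Therefore $J_L$ satisfies the Palais--Smale condition.

Choose $j$ with $\lambda_{j+1}^s>\mu$, and let $n\ge1$ be arbitrary. Put
\[
Y=\overline{\operatorname{span}}\{\phi_i:i>j\},\qquad Z=\operatorname{span}\{\phi_1,\dots,\phi_{j+n}\}.
\]
On $Y$ we have $J_L(u)\ge c\|u\|_{H^s_0}^2-C\|u\|_{H^s_0}^p$, so $J_L\ge\delta>0$ on a small sphere. On the finite-dimensional space $Z$, the lower bound for $G_L$ in \eqref{eq-G} gives $J_L\le b_n$, with $b_n>\delta$ independent of $L$. By Proposition \ref{prop-bbf}, $J_L$ has at least $n$ pairs of critical points with values in $[\delta,b_n]$.

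By \eqref{eq-energy} and Theorem \ref{thm-bound}, these critical points satisfy $\|u\|_\infty\le M_n$, where $M_n$ does not depend on $L$. If we take $L\ge M_n$, they solve \eqref{eq-main}. Thus \eqref{eq-main} has at least $n$ pairs of nontrivial solutions for every $n$.
\end{proof}

\appendix
\section{A local Pohozaev inequality}
We first choose the center of the dilation.

\begin{lem}\label{lem-center}
There are $K,R_0>0$, depending only on $\Omega$, with the following property. For every ball $B_\rho(x_1)$ with $\rho\le R_0$ there is a point $x_0$ with $|x_0-x_1|\le K\rho$ such that the segment $[x,x_0]$ misses $\Omega$ for all $x\in B_\rho(x_1)\setminus\Omega$.
\end{lem}
\begin{proof}
If the ball does not meet $\partial\Omega$, take $x_0=x_1$. Otherwise let $\bar x$ be a point of $\partial\Omega$ in the ball. In suitable orthonormal coordinates, $\Omega$ coincides in $B_{R_1}(\bar x)$ with $\{y_N>\beta(y')\}$, where $\beta$ has Lipschitz constant at most $K-1$. Here $R_1>0$ and $K\ge1$ depend only on $\Omega$.

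Take $R_0=R_1/(K+1)$ and $x_0=x_1-K\rho e_N$. For $x\in B_\rho(x_1)$, the segment $[x,x_0]$ lies in $B_{R_1}(\bar x)$. Moreover, $(x_0-x)_N\le-(K-1)\rho$ and $|(x_0-x)'|\le\rho$. So $y_N-\beta(y')$ does not increase as $y$ moves from $x$ to $x_0$.
\end{proof}

The inequality is proved by a one-sided variation, which requires no regularity of $\nabla U$ at the boundary.

\begin{lem}\label{lem-poho}
Let $u$ solve \eqref{eq-f}, where $f$ is locally Lipschitz and satisfies \eqref{eq-class}. Let $z_0=(x_0,0)$ and $0\le\eta\in C_c^\infty(\R^{N+1})$. Assume that $[x,x_0]$ misses $\Omega$ whenever $x\notin\Omega$ and $\eta(x,t)\ne0$ for some $t$. Then, with $C=C(N,s)$,
\begin{multline*}
\int\eta\,\big(pF(u)-uf(u)\big)\,dx\le C\int|\nabla\eta|\big(|z-z_0||\nabla U|^2+|U||\nabla U|\big)\,d\omega\\
+C\int|\nabla\eta||x-x_0||F(u)|\,dx.
\end{multline*}
\end{lem}
\begin{proof}
Let $X(z)=\eta(z)(z-z_0)$. For small $\tau>0$, the map $\Phi_\tau(z)=z-\tau X(z)$ is a diffeomorphism of $\R^N\times[0,\infty)$ that multiplies $t$ by $1-\tau\eta$. By assumption, it sends $(\R^N\setminus\Omega)\times[0,\infty)$ into itself. So composition with $\Phi_\tau$ preserves $C_c^\infty(\Omega\times[0,\infty))$ and is bounded on $\HH$. In particular, $U_\tau=U\circ\Phi_\tau\in\HH$. Its trace is $u_\tau=u\circ\varphi_\tau$, where $\varphi_\tau$ is the restriction of $\Phi_\tau$ to $\{t=0\}$. Put
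\[
\mathcal E(\tau)=\frac12\|U_\tau\|^2-\int F(u_\tau)\,dx.
\]
The constants in the $O(\cdot)$ terms below may depend on $u$, $f$ and $X$.

\emph{Step 1: $\mathcal E(\tau)\ge\mathcal E(0)-O(\tau^2)$.} By Lemmas \ref{lem-comp} and \ref{lem-bk}, $u$ is bounded. Let $\kappa$ be a Lipschitz constant of $f$ on $[-\|u\|_\infty,\|u\|_\infty]$, an interval that also contains the values of $u_\tau$. Write $u_\tau-u=\sum d_i\phi_i$. Testing \eqref{eq-weak} with $U_\tau-U$ and using \eqref{eq-trace}, we find
\begin{align*}
\mathcal E(\tau)-\mathcal E(0)&=\frac12\|U_\tau-U\|^2-\int\big(F(u_\tau)-F(u)-f(u)(u_\tau-u)\big)\,dx\\
&\ge\frac12\sum_i(\lambda_i^s-\kappa)d_i^2\ge-\frac\kappa2\sum_{\lambda_i^s<\kappa}d_i^2.
\end{align*}
The last sum has finitely many terms. Since $\phi_i\in H^1(\R^N)$, we have $\|\phi_i\circ\varphi_\tau-\phi_i\|_{L^2(\R^N)}=O(\tau)$. A change of variables in $\int u\phi_i\,dx$ now gives
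\[
d_i=\int u_\tau\big(\phi_i-(\phi_i\circ\varphi_\tau)\det D\varphi_\tau\big)\,dx=O(\tau),
\]
which proves the claim.

\emph{Step 2: the first variation.} The changes of variables $\Phi_\tau$ and $\varphi_\tau$ give
\begin{align*}
\|U_\tau\|^2&=\|U\|^2+\tau\int\Big[\big(\operatorname{div}X+(1-2s)\eta\big)|\nabla U|^2-2\nabla U\cdot DX\,\nabla U\Big]d\omega+O(\tau^2),\\
\int F(u_\tau)\,dx&=\int F(u)\,dx+\tau\int\big(N\eta+(x-x_0)\cdot\nabla_x\eta\big)F(u)\,dx+O(\tau^2).
\end{align*}
The term $(1-2s)\eta$ comes from the weight. Since $DX=\eta\,\mathrm{Id}+(z-z_0)\otimes\nabla\eta$, Step 1 implies
\begin{multline*}
0\le\mathcal E'(0^+)\le\frac{N-2s}2\int\eta|\nabla U|^2d\omega-N\int\eta F(u)\,dx\\
+\frac32\int|\nabla\eta||z-z_0||\nabla U|^2d\omega+\int|\nabla\eta||x-x_0||F(u)|\,dx.
\end{multline*}
Finally, testing \eqref{eq-weak} with $\eta U$ gives
\[
\int\eta|\nabla U|^2d\omega=\int\eta\,uf(u)\,dx-\int U\,\nabla U\cdot\nabla\eta\,d\omega.
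\]
Substituting this and using $N=\frac{N-2s}2\,p$, we obtain the lemma.
\end{proof}

\end{document}
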